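\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Roots}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}

\title{An elementary proof of the asymptotic formula for integer points on Markoff-Hurwitz varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gamburd, Magee and Ronan proved that the number of unexceptional integer solutions of
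\[
x_1^2+\cdots+x_n^2=ax_1\cdots x_n+k
\]
of height at most $R$ is either bounded or asymptotic to $c(\log R)^\beta$, where $c>0$ and $\beta$ is Baragar's exponent. We give a short, self-contained proof for all $n\geq3$, $a\geq1$ and $k$. A maximum principle and a Harnack-type inequality on a tree replace the contraction estimates, the spectral theory of transfer operators and the renewal theorem in the original argument.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix integers $n\geq3$, $a\geq1$ and $k$, and let $V$ be the affine variety defined by the \emph{Markoff-Hurwitz equation}
\begin{equation}\label{eq:MH}
x_1^2+x_2^2+\cdots+x_n^2=ax_1x_2\cdots x_n+k.
\end{equation}
Put $\|x\|=\max_i|x_i|$ and $B(R)=\{x\in\R^n:\|x\|\leq R\}$. Our subject is the growth of $|V(\Z)\cap B(R)|$ as $R\to\infty$.

Markoff's equation is the case $n=a=3$, $k=0$. There the count is asymptotic to a multiple of $(\log R)^2$. This is due to Gurwood \cite{Gu}, and the error term was sharpened by Zagier \cite{Za} and by McShane and Rivin \cite{MR}; see also the recent paper of Risager \cite{Ri}. In more variables the exponent of growth was found by Baragar \cite{Ba94,Ba98}.

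\begin{thm}[Baragar]\label{thm:baragar}
For each $n\geq 3$ there is a number $\beta(n)$ with the following property. If $k=0$ and $V(\Z)$ contains a nonzero point, then $|V(\Z)\cap B(R)|=(\log R)^{\beta(n)+o(1)}$.
\end{thm}

The exponent need not be an integer: Baragar showed that $2.430<\beta(4)<2.477$. Silverman \cite{Si} asked whether the count has an asymptotic formula, and Gamburd, Magee and Ronan \cite{GMR} proved that it does. They allow any $k$, and must then discard certain solutions that come from lines on $V$.

\begin{defn}\label{def:exc}
A solution in positive integers is \emph{fundamental exceptional} if $ax_1\cdots x_{n-2}=2$ once its coordinates are put in increasing order. The set $\E$ of \emph{exceptional} solutions consists of the points of $V(\Z)$ that are images of these under polynomial automorphisms of $V$.
\end{defn}

\begin{thm}[Gamburd-Magee-Ronan]\label{thm:main}
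If $V(\Z)-\E$ is infinite, then there is $c=c(n,a,k)>0$ such that
\[
|(V(\Z)-\E)\cap B(R)|=(c+o(1))(\log R)^{\beta(n)}\qquad\text{as }R\to\infty.
\]
\end{thm}

The purpose of this paper is to prove Theorem \ref{thm:main} by elementary means.

\begin{rem}
No result of \cite{GMR} is used, and Theorem \ref{thm:baragar} serves only to identify our exponent with $\beta(n)$. The paper \cite{GMR} also characterizes $\beta(n)$ by the existence of a conformal measure. That is a separate theorem, which we neither need nor reprove.
\end{rem}

We start, as the earlier authors do, from the descent of Markoff and Hurwitz. Equation \eqref{eq:MH} is quadratic in $x_j$. Exchanging the two roots gives an involution $m_j$ of $V(\Z)$, the \emph{move}
\[
m_j:\quad x_j\longmapsto a\prod_{i\neq j}x_i-x_j .
\]
In a typical large positive solution, the largest coordinate is comparable to the product of the other $d=n-1$. Let $w\in\R^d$ list the logarithms of those $d$ coordinates. A move at one of them makes it the largest, and the old maximum takes its place in the list. Up to a bounded error, the effect on $w$ is therefore one of the linear maps
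\[
\g_j(w_1,\ldots,w_d)=(w_1,\ldots,w_{j-1},\ w_1+\cdots+w_d,\ w_{j+1},\ldots,w_d),\qquad 1\leq j\leq d.
\]

Let $\Gamma$ be the set of words in $\g_1,\ldots,\g_d$, including the empty word. It acts on the cone
\[
\Omega=\{w\in\R_{\geq0}^d:\text{at least two coordinates of $w$ are positive}\}.
\]
Write $|w|=w_1+\cdots+w_d$, and let $\rho(w)$ be the second largest coordinate of $w$, counted with multiplicity. We deduce Theorem \ref{thm:main} from an asymptotic formula for
\[
N(w,T)=\#\{g\in\Gamma:|gw|\leq T\}.
\]

\begin{thm}\label{thm:linear}
For each $d\geq2$ there are a number $\beta\in[2,d]$ and a function $H:\Omega\to(0,\infty)$ such that
\[
N(w,T)=(1+o(1))\,H(w)\,T^\beta\qquad\text{as }T/|w|\to\infty.
\]
Moreover, $N(w,T)\leq(2T/\rho(w))^\beta$ for all $w\in\Omega$ and $T>0$.
\end{thm}

\begin{example}\label{ex:three}
Let $n=3$. Then $|gw|=pw_1+qw_2$, where $(p,q)$ runs once through the coprime pairs of positive integers. Hence $\beta=2$ and $H=3h/\pi^2$, with $h(w)=1/(w_1w_2)$. Observe that $h(w)=h(\g_1w)+h(\g_2w)$.
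\end{example}

Here is the idea behind Theorem \ref{thm:linear}. For small $w$, the function $G(w)=1+(d-1)N(w,1)$ satisfies $G(w)=\sum_jG(\g_jw)$. As in Example \ref{ex:three}, this equation also has a positive homogeneous solution $h$. The quotient $G/h$ then has a mean value property, and we must show that it converges as $w\to0$. Now a long run of one letter, followed by a different letter, carries \emph{every} $w$ close to the ray through $(1,1,0,\ldots,0)$, up to a permutation. The length of the run controls where on the ray it lands. So the averages that compute $G/h$ at two points of similar size nearly agree on a definite part of their mass. This forces the oscillation of $G/h$ to tend to zero.

\subsection{Connection to earlier methods}

As far as we know, the proof in \cite{GMR} is the only previous proof of Theorem \ref{thm:main} for $n\geq4$. Magee \cite{Ma} adapted it to count one-sided simple closed geodesics. That proof passes to an infinitely generated, accelerated semigroup, and shows by a series of derivative estimates that it contracts a simplex uniformly. It then uses a Ruelle-Perron-Frobenius theorem, a spectral bound for complex parameters, analytic perturbation theory and Lalley's renewal method \cite{La}. A second renewal argument transfers the result to $V$. We need none of these steps.

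Several of our ingredients are borrowed. The comparison with a linear tree by inequalities that propagate along its branches comes from Zagier \cite{Za} and Baragar \cite{Ba94}, and is also used in \cite{GMR}; see \cite{CJW} for a recent comparison along individual branches. Theorem \ref{thm:linear} is the counterpart of the linear counting theorem of \cite{GMR}. Long runs of one letter are central there too: they define the acceleration and supply the non-lattice condition. For $d=3$ the $\g_j$ define the Rauzy gasket \cite{AS}, and norm comparisons in the spirit of Lemma \ref{lem:triangle} occur in work of De Leo \cite{DL} and Jurga \cite{Ju}.

We construct $h$ by a variant of Patterson's device \cite{Pa} of modifying a Poincar\'e series. Decay of oscillation through a Harnack inequality is a standard argument for elliptic equations \cite{Mo}. Its relatives in renewal theory include the limit argument of Erd\H{o}s, Feller and Pollard \cite{EFP}, Kesten's use of bounded harmonic functions \cite{Ke}, and Lindvall's coupling \cite{Li}. Our contribution is to see that long runs give such an inequality directly (Lemma \ref{lem:harnack}), and to shorten the arithmetic reduction by a cutoff on the third largest coordinate.

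\subsection{Paper organization}

Each step reduces the problem to a statement proved later. Section \ref{sec:tuples} splits the solutions into a negligible set and a family of regular trees. Section \ref{sec:convert} compares each tree with an orbit of $\Gamma$ and derives Theorem \ref{thm:main} from Theorem \ref{thm:linear}. Section \ref{sec:linear} derives Theorem \ref{thm:linear} from the existence of $h$, which is Proposition \ref{prop:h}. Section \ref{sec:h} constructs $h$.

\subsection{Notation}

Throughout, $d=n-1$, and $\Z_+$ denotes the positive integers. The standard basis of $\R^d$ is $e_1,\ldots,e_d$, and
\[
v=e_1+e_2,\qquad \one=e_1+\cdots+e_d .
\]
Vectors are compared coordinate by coordinate. A tuple $x$ is \emph{sorted} if $x_1\leq\cdots\leq x_n$. In a word, the rightmost letter acts first. Implied constants depend on $n,a,k$ and on any parameter shown as a subscript.

\section{Markoff-Hurwitz tuples and descent}\label{sec:tuples}

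\subsection{Passage to positive solutions}

Moves, permutations of the coordinates, and changes of an even number of signs are automorphisms of $V$ preserving $V(\Z)$. They therefore preserve $V(\Z)-\E$. Let $X=V(\Z_+)-\E$. A solution with $x_1\cdots x_n\leq0$ has $\sum x_i^2\leq k$, so there are finitely many of these. Every other solution comes from a unique positive one by an even sign change. Hence
\begin{equation}\label{eq:signs}
|(V(\Z)-\E)\cap B(R)|=2^{n-1}|X\cap B(R)|+O(1).
\end{equation}
We assume from now on that $X$ is infinite. For $x\in X$, dividing \eqref{eq:MH} by $x_n$ gives
\begin{equation}\label{eq:crude}
x_n\leq ax_1\cdots x_{n-1}+|k|.
\end{equation}

Fix a threshold $S\geq n+1+|k|$, which will tend to infinity at the end of the argument. Call $x\in X$ \emph{thick} if at least three of its coordinates exceed $S$, and \emph{thin} otherwise.

\subsection{Thin tuples}

The thin tuples lie on finitely many conics, and are sparse on each.

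\begin{lem}\label{lem:thin}
For $R\geq2$ there are $O_S(\log R)$ thin tuples in $B(R)$.
\end{lem}

\begin{proof}
It suffices to count sorted tuples with given $x_1,\ldots,x_{n-2}\leq S$. The pair $(p,q)=(x_{n-1},x_n)$ then satisfies
\begin{equation}\label{eq:conic}
p^2-\alpha pq+q^2=\kappa,\qquad 0<p\leq q,
\end{equation}
where $\alpha=ax_1\cdots x_{n-2}$ and $\kappa$ are fixed integers. If $\alpha=1$ the form is definite, so there are finitely many solutions. Definition \ref{def:exc} excludes $\alpha=2$.

Let $\alpha\geq3$. The integer solutions of \eqref{eq:conic} with $p^2\leq|\kappa|$ form a finite set $F$. For any other solution, the polynomial $t^2-\alpha pt+p^2-\kappa$ is positive at $t=0$ and negative at $t=p$ and $t=2p$. Its roots therefore satisfy $0<\alpha p-q<p$ and $q>2p$. So the injective map $(p,q)\mapsto(\alpha p-q,p)$ gives another solution of \eqref{eq:conic}, and at least halves the larger entry. A solution with $q\leq R$ reaches $F$ in at most $\log_2R$ steps, and so there are at most $|F|(1+\log_2R)$ of them.
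\end{proof}

\subsection{Thick tuples}

For thick tuples the classical descent argument (see \cite[p.~27]{Ca}) has no special cases.

\begin{lem}\label{lem:descent}
Let $x$ be thick and sorted, and put $P=ax_1\cdots x_{n-1}$. Then
\begin{enumerate}
\item $0<P-x_n<x_{n-1}<x_n$, and in particular $P/2<x_n<P$;
\item for $j<n$, the $j$th coordinate of $m_jx$ is greater than $x_n$.
\end{enumerate}
\end{lem}

\begin{proof}
The roots of $f(t)=t^2-Pt+x_1^2+\cdots+x_{n-1}^2-k$ are $x_n$ and $P-x_n$. Since $|k|<x_{n-1}^2$ and $P>Sx_{n-1}$, we have
\[
f(0)>0,\qquad f(x_{n-1})<(n+1-S)x_{n-1}^2\leq0 .
\]
So one root lies in $(0,x_{n-1})$ and the other exceeds $x_{n-1}$. The second must be $x_n$, which proves Part 1. The coordinate in Part 2 is at least $x_{n-2}x_n-x_n>x_n$.
\end{proof}

A thick tuple $x$ thus has a unique largest coordinate. The move at that coordinate gives the \emph{parent} of $x$, which belongs to $X$ and has smaller norm. The other $d$ moves give the \emph{children} of $x$. By Part 2, the children are thick and distinct, and each has parent $x$. Conversely, a thick tuple with a thick parent is a child of that parent, because by Part 1 the moved coordinate is not the largest one in the parent.

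Let $\Roots_S$ be the set of \emph{roots}, meaning thick tuples with a thin parent. Passing repeatedly to the parent takes each thick tuple to a unique root. Hence \emph{the thick tuples are the disjoint union of full $d$-ary trees, one for each $x\in\Roots_S$.}

For thick $x$, let $w(x)\in\Omega$ list the logarithms of its $d$ non-maximal coordinates. Then $\rho(w(x))$ is the logarithm of the third largest coordinate of $x$, so
\begin{equation}\label{eq:rho-large}
\rho(w(x))>\log S>1.
\end{equation}

\begin{lem}\label{lem:roots}
The set $\Roots_S$ is nonempty, and $\sum_{x\in\Roots_S}\rho(w(x))^{-s}<\infty$ for every $s>1$.
\end{lem}

\begin{proof}
As $X$ is infinite, \eqref{eq:crude} shows that some sorted $x\in X$ has $x_{n-1}>S$. The first coordinate of $m_1x$ is then at least $x_{n-1}x_n-x_1\geq x_n$. So $m_1x$ is thick, and roots exist.

Now let $x$ be a root, which we may take to be sorted, and let $y$ be its parent. The coordinates $x_{n-2},x_{n-1}>S$ occur in the thin tuple $y$, so its other coordinates are at most $S$. Applying \eqref{eq:crude} to the sorted rearrangement of $y$ gives
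\[
\|y\|\leq aS^{n-2}x_{n-2}+|k|=O_S\big(e^{\rho(w(x))}\big).
\]
A tuple is the parent of at most $n$ others. By Lemma \ref{lem:thin}, there are therefore $O_S(T)$ roots with $\rho(w(x))\leq T$, for $T\geq1$. Summing over dyadic ranges of $T$ gives the convergence.
\end{proof}

\section{From the linear count to the nonlinear count}\label{sec:convert}

\subsection{A triangle inequality}

The following inequality controls, uniformly in $g$, how $|gw|$ changes when $w$ is perturbed. It takes the place of all contraction estimates.

\begin{lem}\label{lem:triangle}
For $g\in\Gamma$, $u\in\R^d_{\geq0}$ and $w\in\Omega$,
\[
|gu|\leq\frac{|u|}{\rho(w)}\,|gw| .
\]
\end{lem}

\begin{proof}
On $\R_{\geq0}^d$, the map $u\mapsto|gu|$ is a linear form with positive coefficients. Also $w\geq\rho(w)(e_i+e_j)$ for some $i\neq j$. So it suffices to prove that
\[
|ge_l|\leq|g(e_i+e_j)|\qquad\text{for all $l$ and all $i\neq j$.}
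\]
This holds for the empty word. Assume it for $g$, and consider $g\g_p$. Choose $q\in\{i,j\}$ with $q\neq p$. Then $\g_pe_l\leq e_p+e_l$ and $\g_p(e_i+e_j)\geq2e_p+e_q$, so
\[
|g\g_pe_l|\leq|ge_p|+|ge_l|\leq|ge_p|+|g(e_p+e_q)|\leq|g\g_p(e_i+e_j)|.\qedhere
\]
\end{proof}

\subsection{Comparison of the trees}

Put $b=\log(2a)$ and $\e=bd/\log S$, and take $S$ large enough that $\e<1$.

\begin{lem}\label{lem:compare}
Let $x\in\Roots_S$ and $w=w(x)$. There is a bijection $g\mapsto x_g$ from $\Gamma$ to the tree with root $x$ such that
\[
(1-\e)|gw|\leq\log\|x_g\|\leq(1+\e)|gw| .
\]
\end{lem}

\begin{proof}
We define $x_g$ recursively, together with a labeling of its non-maximal coordinates by $1,\ldots,d$. Let $w_g$ be the vector of their logarithms, in the order of the labels. For the empty word take $x$, labeled so that this vector is $w$. Let $x_{\g_jg}$ be the child of $x_g$ given by the move at the coordinate labeled $j$, and pass the label $j$ to the coordinate that was largest in $x_g$. This defines a bijection, and $w_{\g_jg}$ is $w_g$ with its $j$th entry replaced by $\log\|x_g\|$.

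By Part 1 of Lemma \ref{lem:descent}, $\log\|x_g\|=|w_g|+\theta_g$ with $-b\leq\theta_g\leq b$. Thus
\[
w_{\g_jg}=\g_jw_g+\theta_ge_j .
\]
The map $\g_j$ preserves inequalities, and $\g_j\one\geq\one+e_j$. Induction on the length of $g$ therefore gives
\[
-b(g\one-\one)\leq w_g-gw\leq b(g\one-\one).
\]
Summing the coordinates and adding $\theta_g$, we see that $\log\|x_g\|$ differs from $|gw|$ by at most $b|g\one|$. By Lemma \ref{lem:triangle} and \eqref{eq:rho-large}, $b|g\one|\leq\e|gw|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} given Theorem \ref{thm:linear}}

Let $Q(T)=|X\cap B(e^T)|$. Lemmas \ref{lem:thin} and \ref{lem:compare} give, for $T\geq1$,
\[
\sum_{x\in\Roots_S}N\Big(w(x),\frac{T}{1+\e}\Big)\leq Q(T)\leq\sum_{x\in\Roots_S}N\Big(w(x),\frac{T}{1-\e}\Big)+O_S(T).
\]
Let $\beta\geq2$ and $H$ be as in Theorem \ref{thm:linear}. For all $T>0$ we have $T^{-\beta}N(w(x),T)\leq(2/\rho(w(x)))^\beta$, and this bound is summable over $\Roots_S$ by Lemma \ref{lem:roots}. So $c_S=\sum_{x\in\Roots_S}H(w(x))$ is finite. It is positive because $\Roots_S$ is nonempty. By dominated convergence,
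\[
\frac{c_S}{(1+\e)^\beta}\leq\liminf_{T\to\infty}\frac{Q(T)}{T^\beta}\leq\limsup_{T\to\infty}\frac{Q(T)}{T^\beta}\leq\frac{c_S}{(1-\e)^\beta}.
\]
The two middle terms are thus positive and finite, and their ratio is at most $\big(\frac{1+\e}{1-\e}\big)^\beta$. They do not depend on $S$, while $\e\to0$ as $S\to\infty$. Hence they are equal. With \eqref{eq:signs}, this proves the asymptotic formula with exponent $\beta$.

Since $\beta$ depends only on $n$, we can identify it from the case $a=n$, $k=0$. There $\E$ is empty, and repeatedly moving a smallest coordinate of $(1,\ldots,1)$ produces infinitely many solutions. Comparing the formula just proved with Theorem \ref{thm:baragar} gives $\beta=\beta(n)$. \qed

\section{Counting in the linear semigroup}\label{sec:linear}

\subsection{Reduction to a single ray}

For $w\in\Omega$ put
\[
\rho^*(w)=|w|-\rho(w),\qquad\sigma(w)=|w|-\max_iw_i .
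\]
Then $0<\rho(w)\leq\rho^*(w)\leq|w|$ and $\sigma(w)>0$. Given a nonincreasing function $\chi:(0,\infty)\to[0,\infty)$, consider the possibly infinite sum
\[
Z(w)=\sum_{g\in\Gamma}\chi(|gw|).
\]
When $\chi$ is the indicator function of $(0,T]$, this sum is $N(w,T)$.

\begin{lem}\label{lem:Z}
For all $w\in\Omega$,
\begin{gather}
Z(w)=\chi(|w|)+\sum_{j=1}^dZ(\g_jw),\label{eq:recursion}\\
Z(\rho^*(w)v)\leq Z(w)\leq Z(\rho(w)v).\label{eq:sandwich}
\end{gather}
\end{lem}

\begin{proof}
For \eqref{eq:recursion}, sort the nonempty words by their rightmost letter. A permutation of the coordinates permutes the $\g_j$, so $Z$ is a symmetric function. In \eqref{eq:sandwich} we may therefore assume that the two largest coordinates of $w$ come first. Then $w=\rho(w)v+u$ with $u\geq0$ and $|u|=\rho^*(w)-\rho(w)$. Lemma \ref{lem:triangle} gives $|gu|\leq|u|\,|gv|$. Hence $\rho(w)|gv|\leq|gw|\leq\rho^*(w)|gv|$ for every $g$.
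\end{proof}

The two sides of \eqref{eq:sandwich} are evaluated at nearby points when $\rho^*/\rho$ is close to $1$. Long runs of one letter produce such vectors.

\begin{lem}\label{lem:run}
Let $w_j$ be a largest coordinate of $w\in\Omega$, and put $t_\ell=w_j+\ell\sigma(w)$ for integers $\ell\geq0$. Then $|\g_j^\ell w|=t_{\ell+1}$. For $i\neq j$, the vector $y=\g_i\g_j^\ell w$ satisfies
\[
t_\ell=\rho(y)\leq\rho^*(y)\leq t_{\ell+2}.
\]
\end{lem}

\begin{proof}
Each application of $\g_j$ adds $\sigma(w)$ to the $j$th coordinate and fixes the rest. So $|\g_j^\ell w|=t_{\ell+1}$, and $y_j=t_\ell$, $y_i=t_{\ell+1}$. The other coordinates of $y$ are each at most $w_j$, and their sum is at most $\sigma(w)$.
\end{proof}

\subsection{The exponent and the homogeneous solution}

Define $\beta$ to be the abscissa of convergence of $\sum_{g\in\Gamma}|gv|^{-s}$.

\begin{lem}\label{lem:beta}
We have $2\leq\beta\leq d$, and $N(w,T)$ is finite for all $w\in\Omega$ and $T>0$.
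\end{lem}

\begin{proof}
By the subtractive Euclidean algorithm, the words in $\g_1,\g_2$ take $v$ to every $pe_1+qe_2$ with $p,q$ positive and coprime. Coprime pairs have positive density, so $\beta\geq2$.

If $g$ has leftmost letter $\g_j$, then the $j$th coordinate of $g\one$ is strictly the largest, whereas $\one$ has no strictly largest coordinate. As each $\g_j$ is invertible, the vector $g\one\in\Z_+^d$ determines the word $g$. Lemma \ref{lem:triangle} gives $|g\one|\leq d|gw|/\rho(w)$. Hence $N(w,T)\leq(dT/\rho(w))^d$, and taking $w=v$ shows that $\beta\leq d$.
\end{proof}

The next statement is proved in Section \ref{sec:h}, using only Lemmas \ref{lem:Z}, \ref{lem:run} and \ref{lem:beta}.

\begin{prop}\label{prop:h}
There are a constant $C>0$ and a function $h:\Omega\to(0,\infty)$, homogeneous of degree $-\beta$, such that for all $w\in\Omega$
\begin{gather}
h(w)=\sum_{j=1}^dh(\g_jw),\label{eq:h1}\\
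\rho^*(w)^{-\beta}\leq h(w)\leq\rho(w)^{-\beta},\label{eq:h2}\\
h(w)\leq C\,|w|^{1-\beta}/\sigma(w).\label{eq:h3}
\end{gather}
In particular, $h(tv)=t^{-\beta}$ for $t>0$.
\end{prop}

\subsection{The maximum principle}

Define positive functions on $\Omega$ by
\[
G(w)=1+(d-1)N(w,1),\qquad\phi(w)=G(w)/h(w).
\]
If $|w|>1$ then $G(w)=1$, since no $\g_j$ decreases $|\cdot|$. If $|w|\leq1$ then \eqref{eq:recursion} gives
\[
\sum_{j=1}^dG(\g_jw)=d+(d-1)(N(w,1)-1)=G(w).
\]

To \emph{expand} a vector $y$ with $|y|\leq1$ is to replace it by the $d$ vectors $\g_1y,\ldots,\g_dy$. Each of these has norm at most $2|y|$. Expanding one entry of a list changes neither the sum of $G$ nor the sum of $h$ over the list. So if a list $Y$ arises from the single vector $w$ by finitely many expansions, we have the mean value property
\begin{equation}\label{eq:mean}
\phi(w)=\sum_{y\in Y}p_y\,\phi(y),\qquad\text{where }p_y=\frac{h(y)}{h(w)}\text{ and }\sum_{y\in Y}p_y=1.
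\end{equation}
For $0<r\leq2$ let
\[
M^+(r)=\sup_{|w|\leq r}\phi(w),\qquad M^-(r)=\inf_{|w|\leq r}\phi(w).
\]

\begin{lem}[Maximum principle]\label{lem:max}
The numbers $M^+(r)$ and $M^-(r)$ are also the supremum and infimum of $\phi$ on the shell $r/2<|w|\leq r$. Moreover, $M^+(r)\leq2^\beta$.
\end{lem}

\begin{proof}
Start from $w$ with $|w|\leq r$, and expand vectors of norm at most $r/2$ for as long as there are any. This stops after $N(w,r/2)<\infty$ steps, with a list contained in the shell. The first claim now follows from \eqref{eq:mean}. On the shell $1<|w|\leq2$ we have $G=1$, and $h\geq2^{-\beta}$ by \eqref{eq:h2}. So $M^+(r)\leq M^+(2)\leq2^\beta$.
\end{proof}

\subsection{A Harnack inequality}

\begin{lem}\label{lem:harnack}
Let $K\geq1$, and put $\lambda=(1+3/K)^\beta$ and $\delta=C^{-1}(2K+6)^{-\beta}$. For $0<r\leq1/(K+2)$ and $r'=2(K+2)r$,
\begin{align}
M^+(r')-M^+(r)&\geq\delta\,\big(M^+(r')-\lambda\,\phi(Krv)\big),\label{eq:upper}\\
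M^-(r)-M^-(r')&\geq\delta\,\big(\lambda^{-1}\phi((K+3)rv)-M^-(r')\big).\label{eq:lower}
\end{align}
\end{lem}

\begin{proof}
Take $w$ with $r/2<|w|\leq r$. Write $\sigma=\sigma(w)$, and let $j$ and $t_\ell$ be as in Lemma \ref{lem:run}. The progression $t_\ell$ has first term at most $r$ and step $\sigma\leq r$. So the finite set
\[
I=\{\ell\geq0:Kr\leq t_\ell\leq(K+1)r\}
\]
has at least $\lfloor r/\sigma\rfloor\geq r/(2\sigma)$ elements.

Expand $w,\g_jw,\ldots,\g_j^{\max I}w$ in turn. This is allowed, as their norms are at most $(K+2)r\leq1$. Every vector in the resulting list $Y$ has norm at most $r'$. Let $Y'$ be the part of $Y$ formed by the $\g_i\g_j^\ell w$ with $\ell\in I$ and $i\neq j$.

For $y\in Y'$, Lemma \ref{lem:run} gives $Kr\leq\rho(y)\leq\rho^*(y)\leq(K+3)r$. By \eqref{eq:sandwich}, \eqref{eq:h2} and the monotonicity of $t\mapsto G(tv)$,
\[
G((K+3)rv)\leq G(y)\leq G(Krv),\qquad((K+3)r)^{-\beta}\leq h(y)\leq(Kr)^{-\beta}.
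\]
Since $\phi(tv)=t^\beta G(tv)$, it follows that
\begin{equation}\label{eq:landing}
\lambda^{-1}\phi((K+3)rv)\leq\phi(y)\leq\lambda\,\phi(Krv)\qquad(y\in Y').
\end{equation}
By \eqref{eq:h3}, the total weight of $Y'$ has a lower bound in which both $\sigma$ and $r$ cancel:
\[
\sum_{y\in Y'}p_y\geq\frac{r}{2\sigma}\cdot((K+3)r)^{-\beta}\cdot\frac{\sigma}{C(r/2)^{1-\beta}}=\delta .
\]

By \eqref{eq:mean}, $M^+(r')-\phi(w)$ is the weighted average of the nonnegative numbers $M^+(r')-\phi(y)$, $y\in Y$. Keeping only the terms from $Y'$ and using \eqref{eq:landing}, we get
\[
M^+(r')-\phi(w)\geq\delta\min_{y\in Y'}\big(M^+(r')-\phi(y)\big)\geq\delta\,\big(M^+(r')-\lambda\,\phi(Krv)\big).
\]
This holds for every $w$ in the shell, so Lemma \ref{lem:max} gives \eqref{eq:upper}. The same argument with the nonnegative numbers $\phi(y)-M^-(r')$ gives \eqref{eq:lower}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear} given Proposition \ref{prop:h}}

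As $r$ decreases to $0$, the bound $M^+(r)$ decreases to a limit $\mu^+$ and $M^-(r)$ increases to a limit $\mu^-$, with $0\leq\mu^-\leq\mu^+\leq2^\beta$. Fix $K$ and let $r\to0$ in Lemma \ref{lem:harnack}. The left sides of \eqref{eq:upper} and \eqref{eq:lower} tend to $0$, and $\delta$ does not depend on $r$. Hence
\[
\lambda^{-1}\mu^+\leq\liminf_{t\to0}\phi(tv)\leq\limsup_{t\to0}\phi(tv)\leq\lambda\mu^- .
\]
Now let $K\to\infty$, so that $\lambda\to1$. We obtain $\mu^+=\mu^-$; call this number $\mu$.

If $\mu$ were $0$, then $M^-$ would vanish identically, and \eqref{eq:lower} would contradict $\phi>0$. So $\mu>0$, and $\phi(w)\to\mu$ as $|w|\to0$. Since $N(w,T)=N(w/T,1)$, this says that
\[
\frac{1+(d-1)N(w,T)}{h(w)T^\beta}=\phi(w/T)\longrightarrow\mu\qquad\text{as }T/|w|\to\infty .
\]
The denominator is at least $(T/|w|)^\beta$ by \eqref{eq:h2}, so it tends to infinity. This proves the asymptotic formula with $H=\mu h/(d-1)$.

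Finally, $N(w,T)=0$ if $T<|w|$. Otherwise Lemma \ref{lem:max} and \eqref{eq:h2} give
\[
N(w,T)\leq G(w/T)\leq2^\beta h(w/T)\leq(2T/\rho(w))^\beta ,
\]
which is the remaining assertion. \qed

\section{Proof of existence of the homogeneous solution}\label{sec:h}

It remains to prove Proposition \ref{prop:h}. We choose $\chi$ close to $t^{-\beta}$ in such a way that $Z(v)$ is finite but large. After division by $Z(v)$, the term $\chi(|w|)$ in \eqref{eq:recursion} becomes negligible.

For $0<\eta\leq1/2$ and $L>0$, take
\[
\chi(t)=\min\big(t^{-\beta+\eta},\,Lt^{-\beta-\eta}\big).
\]
By the definition of $\beta$, the sum $Z(v)$ is finite for each $L$, and it increases to $\sum_g|gv|^{-\beta+\eta}=\infty$ as $L\to\infty$. Fix $L=L(\eta)$ with $Z(v)\geq1/\eta$, and put $h_\eta=Z/Z(v)$.

For $s,t>0$, the ratio $\chi(ts)/\chi(s)$ lies between $t^{-\beta-\eta}$ and $t^{-\beta+\eta}$. So $Z$ is finite on the ray through $v$, and hence on $\Omega$ by \eqref{eq:sandwich}. The same observation and Lemma \ref{lem:Z} give, for all $w\in\Omega$ and $t>0$,
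\begin{gather}
h_\eta(tw)\ \text{ lies between }\ t^{-\beta-\eta}h_\eta(w)\ \text{ and }\ t^{-\beta+\eta}h_\eta(w),\label{eq:a}\\
0\leq h_\eta(w)-\sum_{j=1}^dh_\eta(\g_jw)\leq\eta\,|w|^{-\beta+\eta},\label{eq:b}\\
h_\eta(\rho^*(w)v)\leq h_\eta(w)\leq h_\eta(\rho(w)v),\qquad h_\eta(v)=1.\label{eq:c}
\end{gather}

Next suppose that the largest coordinate of $w$ is $w_j=1$, and put $\sigma=\sigma(w)$ and $t_\ell=1+\ell\sigma$. Every word is either a power of $\g_j$ or has a unique expression $g\g_i\g_j^\ell$ with $g\in\Gamma$, $i\neq j$ and $\ell\geq0$. By Lemma \ref{lem:run} and \eqref{eq:sandwich},
\[
Z(w)=\sum_{\ell\geq0}\Big(\chi(t_{\ell+1})+\sum_{i\neq j}Z(\g_i\g_j^\ell w)\Big)\leq\sum_{\ell\geq0}\big(\chi(t_\ell)+(d-1)Z(t_\ell v)\big).
\]
Since $t_\ell\geq1$, $\beta-\eta\geq3/2$ and $Z(v)\geq1$, both $\chi(t_\ell)$ and $Z(t_\ell v)$ are at most $t_\ell^{-3/2}Z(v)$. Comparing the sum with an integral, and using $|w|=1+\sigma$, we find
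\begin{equation}\label{eq:d}
h_\eta(w)\leq d\sum_{\ell\geq0}(1+\ell\sigma)^{-3/2}\leq d\Big(1+\frac2\sigma\Big)\leq\frac{2d\,|w|}{\sigma}.
\end{equation}

By \eqref{eq:a} and \eqref{eq:c}, for each fixed $w$ the numbers $h_\eta(w)$ are bounded independently of $\eta$. By Tychonoff's theorem, the sequence $h_{1/2},h_{1/3},\ldots$ has a cluster point $h$ in the topology of pointwise convergence. Each instance of \eqref{eq:a}--\eqref{eq:d} involves only finitely many points of $\Omega$, and some subsequence converges to $h$ at those points. So all of these relations pass to the limit $\eta\to0$.

From \eqref{eq:a}, $h$ is homogeneous of degree $-\beta$. Then \eqref{eq:b} gives \eqref{eq:h1}, and \eqref{eq:c} gives \eqref{eq:h2}, which shows that $h$ is positive. Lastly, rescale an arbitrary $w\in\Omega$ so that its largest coordinate is $1$, and apply \eqref{eq:d}. Since $\max_iw_i\geq|w|/d$,
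\[
h(w)\leq\big(\max_iw_i\big)^{-\beta}\,\frac{2d\,|w|}{\sigma(w)}\leq2d^{1+\beta}\,\frac{|w|^{1-\beta}}{\sigma(w)}.
\]
This is \eqref{eq:h3}. Proposition \ref{prop:h} is proved, and with it Theorems \ref{thm:linear} and \ref{thm:main}. \qed

\end{document}
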